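\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[The rank conjecture in small complexity]{The Buchsbaum--Eisenbud--Horrocks Conjecture for Gradings of Small Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Buchsbaum--Eisenbud--Horrocks conjecture predicts that the $i$-th syzygy of a module of codimension $c$ has rank at least $\binom{c-1}{i-1}$. Over a polynomial ring in $n$ variables it is known for $\Z^n$-graded modules. We prove it, over any field and in every codimension, for all gradings of rank $n-1$. In particular, it holds for every ideal generated by monomials and one binomial. For gradings of rank $n-2$ whose degrees are in general position, we prove it for all $i$ when $c\ge1000$, and for all but the one or two middle values of $i$ in any codimension. For gradings in general position of smaller rank, we obtain the conjectured bound up to an explicit error term.
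\end{abstract}

\maketitle

\section{Introduction}

Let $S=\Bbbk[x_1,\dots,x_n]$ be a polynomial ring over a field, and let $M$ be a nonzero finitely generated $S$-module of codimension $c\ge1$. Consider a resolution of $M$ by finitely generated free modules $F_i$, with differentials $\partial_i\colon F_i\to F_{i-1}$. The \textit{rank conjecture} of Buchsbaum and Eisenbud \cite{BE} and Horrocks \cite[Problem~24]{Har} asserts that
\begin{equation}
\label{eq:BEH}
  \rank\partial_i\ \ge\ \binom{c-1}{i-1}\qquad(1\le i\le c).
\end{equation}
The Koszul complex attains these bounds. Adding two consecutive inequalities gives the more familiar form of the conjecture, $\rank F_i\ge\binom ci$. One of the main known cases is the following theorem of Santoni \cite{San} and Charalambous \cite{Cha}, which extends work of Evans and Griffith \cite{EG} on monomial ideals.

\begin{theorem}
\label{thm:fine}
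Give $S$ the fine $\Z^n$-grading. If $M$ is a nonzero graded module of finite length, then $\rank F_i\ge\binom ni$ for all $i$.
\end{theorem}

Brun and R\"omer \cite{BR} proved sharper bounds for arbitrary $\Z^n$-graded modules, and Boocher and DeVries \cite{BD} treated $\Z^n$-graded differential modules. In other directions, Erman \cite{Erm} proved the bounds on $\rank F_i$ for modules of small regularity, and the bound $\sum_i\rank F_i\ge2^c$ is a theorem of Walker \cite{Wal} and VandeBogert--Walker \cite{VW}. The conjecture is known for $c\le4$ and remains open in general; see the survey \cite{BG} and the recent paper \cite{BHW}.

\subsection*{Gradings of Complexity One}

Grade $S$ by $\Z^d$, with $\deg x_j=w_j$, and assume that $w_1,\dots,w_n$ span $\R^d$. No positivity is assumed. We call $\kappa=n-d$ the \textit{complexity} of the grading. It is the codimension of a general orbit of the corresponding torus in $\mathbb A^n$, and the fine grading has complexity zero. Our first result settles the conjecture in complexity one.

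\begin{theorem}[See Theorem~\ref{thm:one}]
\label{thm:one-intro}
The inequalities \eqref{eq:BEH} hold for every nonzero finitely generated module that is graded for a grading of complexity at most one.
\end{theorem}

For example, they hold for $S/I$ whenever the proper ideal $I$ is generated by monomials and one binomial (see Corollary~\ref{cor:binomial}). Such a quotient need not be $\Z^n$-graded in any system of coordinates.

\subsection*{Gradings of Higher Complexity}

We say that the grading is \textit{in general position} if any $d$ of the vectors $w_j$ are linearly independent.

\begin{theorem}[See Theorems~\ref{thm:off-middle} and~\ref{thm:middle}]
\label{thm:two-intro}
Let $M$ be graded for a grading of complexity two in general position, and let $c\ge3$. Then \eqref{eq:BEH} holds whenever $|2i-c-1|\ge2$. If $c\ge1000$, it holds for every $i$.
\end{theorem}

For a grading in general position of any complexity $\kappa$ with $1\le\kappa<c$, we show that
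\begin{equation}
\label{eq:error}
  \rank\partial_i\ \ge\ \binom{c-1}{i-1}-2\sum_{s=0}^{\kappa-2}\binom{c-2}{s}
\end{equation}
(see Proposition~\ref{prop:error}). We do not prove the full conjecture. Already in complexity two, our arguments leave open the gradings that are not in general position, as well as the middle values of $i$ for $5\le c<1000$. We have not tried to optimize the constant $1000$.

\subsection*{Restriction to a Coordinate Axis}

An element of $M$ whose degree is extreme in some direction yields a nonzero Koszul homology class. The use of extreme degrees goes back to the proofs in the $\Z^n$-graded case, in particular to Santoni's high--low decompositions \cite{San} (see also \cite{BD}). When the $w_j$ are linearly dependent, however, there are too few directions to account for all $2^n$ classes. We therefore leave one variable $z$ out of the Koszul complex. The rank of $\partial_i$ is then the number of Jordan blocks of $z$ on the remaining Koszul homology. This number can be bounded below without any assumption on the degree of $z$. In complexity two, at most two blocks are unaccounted for, and we find them by comparing two different choices of $z$.

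\subsection*{Organization of the Paper}
Section~\ref{sec:fine} develops the restriction argument over a regular local ring and recovers Theorem~\ref{thm:fine}. Section~\ref{sec:one} treats complexity one, and Section~\ref{sec:general} treats gradings in general position. Section~\ref{sec:implications} gives applications to explicit classes of modules. Section~\ref{sec:bundles} restates Theorem~\ref{thm:one-intro} for equivariant vector bundles on projective space.

\section{The \texorpdfstring{$\Z^n$}{Zn}-Graded Case: A Proof by Restriction}
\label{sec:fine}

In this section, $R$ is a regular local ring of dimension $n\ge1$, with regular system of parameters $x_1,\dots,x_{n-1},z$, and $M$ is a nonzero $R$-module of finite length. We write $r_i(M)$ for the rank of the $i$-th differential in the minimal free resolution of $M$. Put $\mathbf x=(x_1,\dots,x_{n-1})$ and $[m]=\{1,\dots,m\}$.

The ring $V=R/(\mathbf x)$ is a discrete valuation ring with uniformizer $z$. Let $\mu(N)$ denote the minimal number of generators of a finitely generated $V$-module $N$. The function $\mu$ is additive on direct sums. Since $V$ is a principal ideal domain, $\mu$ does not increase on passing to a submodule or to a quotient.

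\subsection{Koszul homology along an axis}

We begin with a standard computation.

\begin{lem}
\label{lem:axis}
For every $i\ge1$ we have $r_i(M)=\mu\bigl(H_{i-1}(\mathbf x;M)\bigr)$.
\end{lem}

\begin{proof}
Let $F$ be the minimal free resolution of $M$, and put $G=F\otimes_RV$. The Koszul complex on $\mathbf x$ resolves $V$, so
\[
  H_p(G)=\Tor_p^R(M,V)=H_p(\mathbf x;M).
\]
These modules have finite length. Hence $F$ and $G$ become exact over the fraction fields of $R$ and $V$, respectively. It follows that their $i$-th differentials have the same rank, namely $\sum_{p\ge i}(-1)^{p-i}\rank F_p$.

The module $Z$ of cycles in $G_{i-1}$ is therefore free of rank $r_i(M)$. It is a direct summand of $G_{i-1}$, because the quotient is torsion free. By minimality, the boundaries lie in $Z\cap zG_{i-1}=zZ$. Thus $H_{i-1}(G)/zH_{i-1}(G)=Z/zZ$, which has dimension $r_i(M)$.
\end{proof}

For a subset $\sigma\subseteq[n-1]$, set
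\[
  M^\sigma=\{m\in M\mid x_jm=0\text{ for all }j\in\sigma\},
  \qquad
  M_\sigma=M\Big/\sum_{j\in[n-1]\setminus\sigma}x_jM,
\]
and let $N_\sigma$ be the image of the natural map $M^\sigma\to M_\sigma$. Every $x_j$ annihilates $N_\sigma$, so it is a $V$-module.

\begin{lem}
\label{lem:subquotient}
The $V$-module $\bigoplus_{|\sigma|=p}N_\sigma$ is a subquotient of $H_p(\mathbf x;M)$. Consequently,
\[
  r_i(M)\ \ge\sum_{|\sigma|=i-1}\mu(N_\sigma).
\]
\end{lem}

\begin{proof}
Write the $p$-th term of the Koszul complex as $\bigoplus_{|\sigma|=p}Me_\sigma$. If $m\in M^\sigma$, then $me_\sigma$ is a cycle. In any boundary, the coefficient of $e_\sigma$ lies in $\sum_{j\notin\sigma}x_jM$. We thus have $R$-linear maps
\[
  \bigoplus_{|\sigma|=p}M^\sigma\longrightarrow H_p(\mathbf x;M)\longrightarrow\bigoplus_{|\sigma|=p}M_\sigma ,
\]
where the second map reads off the coefficients of a cycle. Their composite is the direct sum of the natural maps $M^\sigma\to M_\sigma$, so its image is $\bigoplus N_\sigma$. The inequality now follows from Lemma~\ref{lem:axis} and the properties of $\mu$.
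\end{proof}

\subsection{Extreme weights}

\begin{definition}
Let $\{w_j\}_{j\in J}$ be a finite family of vectors in a finite-dimensional real vector space $\Lambda$. A linear form $\ell$ on $\Lambda$ \emph{separates} a subset $\sigma$ in $J$ if $\ell(w_j)>0$ for $j\in\sigma$ and $\ell(w_j)<0$ for $j\in J\setminus\sigma$. If such a form exists, $\sigma$ is \emph{separated in $J$}.

A \emph{weight decomposition} of $M$ for elements $\{x_j\}_{j\in J}$ of $R$, with weights $\{w_j\}_{j\in J}$, is a decomposition of abelian groups $M=\bigoplus_{a\in\Lambda}M(a)$ with finitely many nonzero summands, such that $x_jM(a)\subseteq M(a+w_j)$ for all $j\in J$. The \emph{weights of $M$} are the vectors $a$ with $M(a)\ne0$.
\end{definition}

\begin{prop}
\label{prop:separated}
Suppose that $M$ has a weight decomposition for $x_1,\dots,x_{n-1}$.
\begin{enumerate}
  \item If $\ell$ separates $\sigma$ in $[n-1]$ and $a$ maximizes $\ell$ among the weights of $M$, then $M(a)\subseteq M^\sigma$, and $M(a)$ maps injectively to $N_\sigma$.
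  \item The rank $r_i(M)$ is at least the number of subsets of size $i-1$ that are separated in $[n-1]$.
  \item If $w_1,\dots,w_{n-1}$ are linearly independent, then $r_i(M)\ge\binom{n-1}{i-1}$ for all $i\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
For $j\in\sigma$ we have $\ell(a+w_j)>\ell(a)$, so $x_jM(a)=0$. The subgroup $\sum_{j\notin\sigma}x_jM$ is the direct sum of its homogeneous components, and its component of weight $a$ is $\sum_{j\notin\sigma}x_jM(a-w_j)$. This is zero, since $\ell(a-w_j)>\ell(a)$ for $j\notin\sigma$. This proves (1), and (2) follows from Lemma~\ref{lem:subquotient}. If the weights are independent, every subset is separated, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Localize at $(x_1,\dots,x_n)$ and take $z=x_n$. By Proposition~\ref{prop:separated}(3), for $i\ge1$ we have
\[
  \rank F_i\ge r_i(M)+r_{i+1}(M)\ge\binom{n-1}{i-1}+\binom{n-1}{i}=\binom ni .
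\]
The case $i=0$ is clear.
\end{proof}

\begin{rmk}
The proof does not use the homogeneity of $z$. This freedom is what allows one linear relation among the degrees of the variables.
\end{rmk}

\section{The Rank Conjecture in Complexity One}
\label{sec:one}

From now on, $S$ is graded by $\Z^d$ as in the introduction, with complexity $\kappa=n-d$, and $M$ is a nonzero finitely generated graded $S$-module of codimension $c\ge1$. Choose a minimal prime $P$ of the support of $M$ of height $c$. It is homogeneous, because $\Z^d$ is torsion free.

The module $M_P$ has finite length over the regular local ring $S_P$. The localization of any free resolution of $M$ is the direct sum of the minimal resolution of $M_P$ and a split exact complex. Hence
\begin{equation}
\label{eq:localize}
  \rank\partial_i\ \ge\ r_i(M_P).
\end{equation}
We first determine how much of the grading survives localization. Put
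\[
  J=\{j\mid x_j\in P\},\qquad K=[n]\setminus J,\qquad U=\operatorname{span}_{\R}\{w_j\mid j\in K\},
\]
and let $\overline w_j$ be the image of $w_j$ in $\R^d/U$.

\begin{lem}
\label{lem:localization}
With this notation, the following statements hold.
\begin{enumerate}
  \item The variables $x_j$, $j\in J$, are part of a regular system of parameters of $S_P$.
  \item The module $M_P$ has a weight decomposition for these variables, with weights $\overline w_j$.
  \item The vectors $\overline w_j$, $j\in J$, span a space of dimension at least $c-\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S_K=\Bbbk[x_j\mid j\in K]$ and $Q=P\cap S_K$. Then $P$ is generated by $Q$ and the $x_j$ with $j\in J$, and $c=|J|+\hgt Q$. The quotient of $S_P$ by these variables is $(S_K)_Q$, which is regular of dimension $c-|J|$. This proves (1).

For (2), coarsen the grading to $\Z^d/(\Z^d\cap U)$, so that $S_K$ lies in degree zero. Put $D=S_K\setminus Q$. Then $D^{-1}M$ is a graded module over $D^{-1}S$, and $D^{-1}P$ is a homogeneous maximal ideal. The submodule $M'\subseteq D^{-1}M$ of elements killed by a power of $P$ is graded and supported only at this maximal ideal. It therefore equals its localization at $P$. That localization is all of $M_P$, since a power of $P$ kills $M_P$. Finally, $M'$ has finite length over $(S_K)_Q$, so only finitely many of its graded components are nonzero.

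For (3), note that $S_K/Q$ is a $\Z^d$-graded domain in which each $x_j$, $j\in K$, is nonzero. Variables with linearly independent degrees are algebraically independent in this domain, because distinct monomials in them are nonzero and have distinct degrees. Hence $\dim S_K/Q\ge\dim U$. This gives
\begin{equation}
\label{eq:height}
  \hgt Q\le|K|-\dim U,\qquad c\le n-\dim U .
\end{equation}
The vectors $\overline w_j$, $j\in J$, span $\R^d/U$, whose dimension is $d-\dim U\ge c-\kappa$.
\end{proof}

\begin{theorem}
\label{thm:one}
Suppose that $\kappa\le1$. Then every resolution of $M$ by finitely generated free modules satisfies
\[
  \rank\partial_i\ge\binom{c-1}{i-1}\qquad\text{and}\qquad\rank F_i\ge\binom ci\qquad(1\le i\le c).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:localization}(3), there are $c-1$ indices $j\in J$ for which the $\overline w_j$ are linearly independent. By Lemma~\ref{lem:localization}(1), the corresponding variables can be completed by one element $z$ to a regular system of parameters of $S_P$. Lemma~\ref{lem:localization}(2) and Proposition~\ref{prop:separated}(3) give $r_i(M_P)\ge\binom{c-1}{i-1}$. Now apply \eqref{eq:localize} and the equality $\rank F_i=\rank\partial_i+\rank\partial_{i+1}$.
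\end{proof}

\section{Gradings in General Position}
\label{sec:general}

In this section the grading is in general position and $1\le\kappa<c$.

We may assume that $c=n$ and that a power of $(x_1,\dots,x_n)$ kills $M$. Indeed, \eqref{eq:height} gives $\dim U\le n-c<d$. By general position, the vectors $w_j$, $j\in K$, are then independent. Using \eqref{eq:height} again, we get $Q=0$ and $|J|=c$. The proof of Lemma~\ref{lem:localization} exhibits $M_P$ as a graded module over the polynomial ring in the $c$ variables $x_j$, $j\in J$, with coefficients in the fraction field of $S_K$. It is killed by a power of the ideal of these variables. Their degrees $\overline w_j$ are in general position in a space of dimension $c-\kappa$. By \eqref{eq:localize}, it suffices to treat this module.

We make this assumption for the rest of the section and put $\Lambda=\R^d$. Any of the $n$ variables can now play the role of $z$.

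\begin{prop}
\label{prop:error}
The inequality \eqref{eq:error} holds for $1\le i\le c$.
\end{prop}

\begin{proof}
We use Schl\"afli's formula (see \cite[Theorem~1]{Cov}): for $m\ge d$ vectors in $\R^d$, any $d$ of which are independent, exactly $2\sum_{s=0}^{d-1}\binom{m-1}{s}$ subsets are separated. For $m=n-1$, the number of subsets that are not separated is therefore
\[
  2\sum_{s=d}^{n-2}\binom{n-2}{s}=2\sum_{s=0}^{\kappa-2}\binom{n-2}{s}.
\]
The claim follows from Proposition~\ref{prop:separated}(2).
\end{proof}

\begin{rmk}
Fix $0<\alpha<\gamma<1/2$. If $\kappa\le\alpha c$ and $\gamma c\le i\le(1-\gamma)c$, then the ratio of the error term in \eqref{eq:error} to the main term tends to zero exponentially as $c\to\infty$.
\end{rmk}

\subsection{Complexity two}

Assume now that $\kappa=2$. The space of relations
\[
  L=\Bigl\{u\in\R^n\Bigm|\sum_mu_mw_m=0\Bigr\}
\]
is a plane, and general position says that
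\begin{equation}
\label{eq:one-zero}
  \text{a nonzero vector of $L$ has at most one zero coordinate.}
\end{equation}
Thus the equations $u_m=0$ define $n$ distinct lines, which cut $L$ into $2n$ open sectors. Each sector determines a subset $\{m\mid u_m>0\}$ of $[n]$. We call these $2n$ subsets \emph{cyclic}.

By Gordan's alternative, a subset $\rho$ fails to be separated in $[n]$ if and only if some nonzero $u\in L$ is nonnegative on $\rho$ and nonpositive elsewhere. If such a $u$ has a zero coordinate, we can perturb it in $L$ to give that coordinate either sign. Hence the subsets that are not separated in $[n]$ are exactly the cyclic ones.

We view subsets of $[n]$ as vertices of the $n$-cube, with the Hamming distance. For $j\notin\sigma$, the edge $\{\sigma,\sigma\cup j\}$ has \emph{direction} $j$ and \emph{level} $|\sigma|$. The cyclic subsets form a cycle $\mathcal C$ of length $2n$ in the cube. Each half turn in $L$ crosses every line $u_m=0$ once. This has two consequences.
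\begin{itemize}
  \item The cycle $\mathcal C$ has two edges of each direction. They are antipodal, so their levels add up to $n-1$.
  \item The Hamming distance between cyclic subsets equals their distance along $\mathcal C$. In particular, a Hamming ball of radius $t$ contains at most $4t+1$ cyclic subsets.
\end{itemize}
If a subset $\sigma$ is not separated in $[n]\setminus j$, then neither $\sigma$ nor $\sigma\cup j$ is separated in $[n]$, and so $\{\sigma,\sigma\cup j\}$ is an edge of $\mathcal C$.

\begin{theorem}
\label{thm:off-middle}
For a grading of complexity two in general position and $c\ge3$, the inequality \eqref{eq:BEH} holds whenever $|2i-c-1|\ge2$.
\end{theorem}

\begin{proof}
Suppose that $r_i(M)<\binom{n-1}{i-1}$. Apply Proposition~\ref{prop:separated}(2) with $z=x_j$. It shows that one of the two edges of $\mathcal C$ of direction $j$ has level $i-1$, and the other then has level $n-i$. This holds for every $j$, so the set of levels of the edges of $\mathcal C$ is $\{i-1,n-i\}$. The levels of consecutive edges differ by at most one. Hence $|2i-n-1|\le1$.
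\end{proof}

\subsection{The middle syzygies}

For the remaining values of $i$, we keep track of the degrees in Lemma~\ref{lem:subquotient}. For $\rho\subseteq[n]$, put $w_\rho=\sum_{m\in\rho}w_m$. Let $E(\rho)\subseteq\Lambda$ be the set of all vectors $a+w_\rho$, where $a$ is a weight of $M$ that maximizes some linear form separating $\rho$ in $[n]$. This set is empty exactly when $\rho$ is cyclic. We call $\rho$ \emph{simple} if $E(\rho)$ consists of one point, which we denote by $b_\rho$. We call $\rho$ \emph{multiple} if $E(\rho)$ has at least two points.

\begin{lem}
\label{lem:edge}
If $m\notin\sigma$ and both $\sigma$ and $\sigma\cup m$ are simple, then $b_{\sigma\cup m}-b_\sigma$ is a positive multiple of $w_m$.
\end{lem}

\begin{proof}
Write $b_\sigma=a+w_\sigma$ and $b_{\sigma\cup m}=a'+w_\sigma+w_m$. Consider the linear forms that vanish on $w_m$ and separate $\sigma$ in $[n]\setminus m$. They form an open subset of $w_m^\perp$. This subset is nonempty, since it contains a convex combination of forms separating $\sigma$ and $\sigma\cup m$ in $[n]$.

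Each such form is a limit of forms separating $\sigma$ in $[n]$, and also of forms separating $\sigma\cup m$. It is therefore maximized by both $a$ and $a'$. It follows that $a'-a=tw_m$ for some $t\in\R$. Evaluating a form that separates $\sigma\cup m$ gives $t\ge0$. Thus $b_{\sigma\cup m}-b_\sigma=(t+1)w_m$ with $t+1>0$.
\end{proof}

Fix $i$, and let $\Gamma$ be the subgraph of the cube on the subsets of sizes $i-1$ and $i$. It has $\binom{n-1}{i-1}$ edges of each direction. We say that an edge $\{\sigma,\sigma\cup j\}$ of $\Gamma$ \emph{carries} a class in $\Lambda/\R w_j$ if that class meets $E(\sigma)\cup E(\sigma\cup j)$.

Part (2) of the next lemma is an algebraic form of the usual compatibility between the weights of an equivariant vector bundle at the two ends of an invariant line; compare \cite{Kly}.

\begin{lem}
\label{lem:multisets}
For each $j\in[n]$ there is a multiset $B_j$ of $r_i(M)$ elements of $\Lambda/\R w_j$ with the following properties.
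\begin{enumerate}
  \item The multiplicity of a class in $B_j$ is at least the number of edges of $\Gamma$ of direction $j$ that carry it.
  \item For $j\ne l$, the multisets $B_j$ and $B_l$ have the same image in $\Lambda/(\R w_j+\R w_l)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H_p$ be the $p$-th Koszul homology of $M$ with respect to the variables other than $x_j$, graded so that $e_\sigma$ has degree $w_\sigma$. Let $B_{j,p}$ be the multiset of degrees, taken modulo $\R w_j$, of a homogeneous basis of $H_p/x_jH_p$. Put $B_j=B_{j,i-1}$. It has $r_i(M)$ elements by Lemma~\ref{lem:axis}.

In a graded $\Bbbk[x_j]$-module, the components whose degrees lie in a given class modulo $\R w_j$ form a direct summand. The maps in the proof of Lemma~\ref{lem:subquotient} are homogeneous once the degrees of $M^\sigma$ and $M_\sigma$ are raised by $w_\sigma$. We may therefore apply that lemma to one class at a time. By Proposition~\ref{prop:separated}(1), the shifted module $N_\sigma$ has a nonzero summand in each class carried by $\{\sigma,\sigma\cup j\}$. This proves (1).

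For (2), we use the exact sequence
\[
  0\longrightarrow H_p/x_jH_p\longrightarrow\Tor^S_p(M,\Bbbk)\longrightarrow\ker\bigl(x_j\colon H_{p-1}\to H_{p-1}\bigr)\longrightarrow0,
\]
whose maps preserve degrees modulo $\R w_j$. Since $H_{p-1}$ is finite-dimensional, the kernel and the cokernel of $x_j$ on $H_{p-1}$ have the same dimension in each class. So the multiset $T_p$ of degrees of $\Tor_p^S(M,\Bbbk)$ has image $B_{j,p}+B_{j,p-1}$ in $\Lambda/\R w_j$. Hence $B_j$ is the image of the formal sum $\sum_{p=0}^{i-1}(-1)^{i-1-p}T_p$, which does not depend on $j$.
\end{proof}

\begin{theorem}
\label{thm:middle}
For a grading of complexity two in general position and $c\ge1000$, the inequality \eqref{eq:BEH} holds for every $i$.
\end{theorem}

\begin{proof}
Recall that $c=n$. Suppose that $r_i(M)<\binom{n-1}{i-1}$. By Theorem~\ref{thm:off-middle}, we have $|2i-n-1|\le1$. The vertices of $\Gamma$ have degree $i$ or $n-i+1$, and both numbers are at least $n/2$.

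\smallskip
\noindent\textit{Step 1: the graph $\Gamma$ has at most four multiple vertices.}
Call an edge of $\Gamma$ \emph{heavy} if it carries at least two classes. In each direction, at most two edges belong to $\mathcal C$, and every other edge carries at least one class. If some direction had two heavy edges, Lemma~\ref{lem:multisets}(1) would give $r_i(M)\ge\binom{n-1}{i-1}$. So there are at most $n$ heavy edges.

Two distinct points of $\Lambda$ are congruent modulo $\R w_m$ for at most one $m$. A multiple vertex therefore lies on at least $n/2-1$ heavy edges. The number of multiple vertices is thus at most $2n/(n/2-1)<5$.

It follows that $\Gamma$ has at most $2n+4$ vertices that are not simple, and that at most $17$ of them lie in any Hamming ball of radius $3$.

\smallskip
\noindent\textit{Step 2: the choice of two directions.}
Renumber the variables so that the successive edges of $\mathcal C$ have directions $1,2,\dots,n,1,2,\dots,n$. Call an index \emph{forbidden} if it lies in the symmetric difference of a multiple vertex of $\Gamma$ and a cyclic subset at distance at most $2$ from it. There are at most $4\cdot9\cdot2=72$ forbidden indices. Choose indices $j\le n/6$ and $l\in[n/2,2n/3]$ that are not forbidden. They have two properties.
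\begin{enumerate}
  \item[(a)] A vertex of $\Gamma$ that agrees with a cyclic subset outside $\{j,l\}$ is either cyclic or simple.
  \item[(b)] Take an endpoint of an edge of $\mathcal C$ of direction $j$ and an endpoint of an edge of $\mathcal C$ of direction $l$. Their distance lies between $n/3-1$ and $2n/3+1$.
\end{enumerate}
Put $W=\R w_j+\R w_l$, and let $B$ be the common image of $B_j$ and $B_l$ in $\Lambda/W$.

\smallskip
\noindent\textit{Step 3: comparison of the two directions.}
Let $\tau\subseteq[n]\setminus\{j,l\}$ have size $i-1$ or $i-2$. The vertices of $\Gamma$ that agree with $\tau$ outside $\{j,l\}$ form a path of length two. Its ends are $\tau\cup j$ and $\tau\cup l$. Its center is $\tau$ if $|\tau|=i-1$, and $\tau\cup\{j,l\}$ if $|\tau|=i-2$. The path has one edge of direction $j$ and one of direction $l$, and every edge of $\Gamma$ of direction $j$ or $l$ lies on exactly one such path. There are thus $\binom{n-1}{i-1}$ paths. We attach a class in $\Lambda/W$ to each of them.

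\emph{Case 1: the center is not cyclic.} Take the class of any point of $E(\rho)$, where $\rho$ is the center. It comes from a class carried by each of the two edges.

\emph{Case 2: the center is cyclic and neither end is.} By (a), both ends are simple. We claim that $b_{\tau\cup j}\equiv b_{\tau\cup l}\pmod W$. If $|\tau|=i-1$, put $\tau'=\tau\setminus m$ for some $m\in\tau$, and consider the path
\[
  \tau\cup j,\quad\tau'\cup j,\quad\tau'\cup\{j,l\},\quad\tau'\cup l,\quad\tau\cup l .
\]
If $|\tau|=i-2$, put $\tau'=\tau\cup m$ for some $m\notin\tau\cup\{j,l\}$, and consider instead
\[
  \tau\cup j,\quad\tau'\cup j,\quad\tau',\quad\tau'\cup l,\quad\tau\cup l .
\]
These are paths in $\Gamma$, and there are at least $n/2-1$ choices of $m$. The interior vertices are distinct for distinct $m$, and they lie within distance $3$ of the center. By Step~1, two choices $m\ne m'$ give paths of simple vertices. Lemma~\ref{lem:edge} then yields
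\[
  b_{\tau\cup j}-b_{\tau\cup l}\in(W+\R w_m)\cap(W+\R w_{m'})=W,
\]
since $w_j,w_l,w_m,w_{m'}$ are independent. We attach the common class of $b_{\tau\cup j}$ and $b_{\tau\cup l}$. Again it comes from a class carried by each of the two edges.

\emph{Case 3: the center and an end are cyclic.} Then one edge of the path belongs to $\mathcal C$. By (b), the other edge does not. The other end $\rho$ is therefore not cyclic, and it is simple by (a). We attach the class of $b_\rho$, which comes from a class carried by this other edge.

Let $A$ be the multiset of classes obtained in Cases 1 and 2. Let $A_j$ and $A_l$ be the multisets obtained in Case~3 when the carrying edge has direction $j$ and $l$, respectively. By Lemma~\ref{lem:multisets}, $B$ contains both $A+A_j$ and $A+A_l$. If $A_j$ and $A_l$ had no class in common, $B$ would contain $A+A_j+A_l$, which has $\binom{n-1}{i-1}>|B|$ elements.

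So $A_j$ and $A_l$ share a class. Together with (b), this gives simple vertices $\rho,\rho'$ of $\Gamma$, at Hamming distance $N$, such that
\begin{equation}
\label{eq:coincidence}
  b_{\rho'}-b_\rho\in W,\qquad n/3-3\le N\le2n/3+3 .
\end{equation}

\smallskip
\noindent\textit{Step 4: a shortest path through simple vertices.}
Put $h=|\rho\setminus\rho'|$ and $h'=|\rho'\setminus\rho|$. Then $h+h'=N$ and $|h-h'|\le1$, so $h,h'\ge n/7$. We can go from $\rho$ to $\rho'$ in $\Gamma$ in $N$ steps, by alternately removing an element of $\rho\setminus\rho'$ and adding an element of $\rho'\setminus\rho$. The first step is a removal exactly when $|\rho|=i$. Choose the order of the removals and the order of the additions uniformly at random.

Suppose that the first $t$ steps, where $0<t<N$, consist of $s$ removals and $s'$ additions. The vertex reached is then uniformly distributed over $\binom hs\binom{h'}{s'}\ge n/7$ vertices. For the six values of $t$ with $t\le3$ or $t\ge N-3$, at most $17$ of these vertices are not simple. For the other values, $2\le s\le h-2$ and $2\le s'\le h'-2$, so each binomial coefficient is at least $n^2/100$. The probability that the path meets a vertex that is not simple is thus at most
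\[
  \frac{6\cdot17}{n/7}+\frac{n(2n+4)}{(n^2/100)^2}<1 .
\]

Hence some such path consists of simple vertices. Applying Lemma~\ref{lem:edge} along it, we obtain
\[
  b_{\rho'}-b_\rho=\sum_{m\in\rho\triangle\rho'}t_mw_m,\qquad t_m\ne0 .
\]
By \eqref{eq:coincidence}, there is a vector $u\in L$ whose support agrees with $\rho\triangle\rho'$ outside $\{j,l\}$. It is nonzero because $N>2$, and it has at least $n-N-2\ge2$ zero coordinates. This contradicts \eqref{eq:one-zero}.
\end{proof}

\section{Implications for Ideals and Modules}
\label{sec:implications}

Complexity one can often be read off from the generators of an ideal.

\begin{cor}
\label{cor:binomial}
Let $0\ne u\in\Z^n$, and let $I\subset S$ be a nonzero proper ideal of height $c$. Suppose that $I$ is generated by polynomials, each of which has all of its exponent vectors on one line parallel to $u$. Then $S/I$ satisfies \eqref{eq:BEH}. In particular, this holds if $I$ is generated by monomials and one binomial.
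\end{cor}

\begin{proof}
The generators are homogeneous for the grading by $\Z^n/(\Z^n\cap\R u)\cong\Z^{n-1}$, so Theorem~\ref{thm:one} applies. For a binomial $x^a-\lambda x^b$, take $u=a-b$.
\end{proof}

\begin{example}
For $p,q\ge2$, let $I\subset\Bbbk[x_1,\dots,x_p,y_1,\dots,y_q]$ be generated by the squares of the variables, the products $x_jy_l$, and the binomial $x_1\cdots x_p-y_1\cdots y_q$. The quotient is Artinian with one-dimensional socle, and it is not a complete intersection. An Artinian monomial quotient with one-dimensional socle is always a complete intersection. So no change of coordinates makes $I$ a monomial ideal.
\end{example}

One variable may even act inhomogeneously.

\begin{cor}
Let $N\ne0$ be a finely graded module of finite length over $\Bbbk[x_1,\dots,x_{n-1}]$, and let $\varphi$ be any nilpotent module endomorphism of $N$, not necessarily homogeneous. Then the $S$-module obtained by letting $x_n$ act on $N$ as $\varphi$ satisfies \eqref{eq:BEH} with $c=n$.
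\end{cor}

\begin{proof}
Localize at $(x_1,\dots,x_n)$ and apply Proposition~\ref{prop:separated}(3) with $z=x_n$.
\end{proof}

\section{Interpretation in Terms of Vector Bundles}
\label{sec:bundles}

Let $\mathcal E$ be a vector bundle on $\mathbb P^m$, and write $H^p_*(\mathcal E)=\bigoplus_tH^p(\mathbb P^m,\mathcal E(t))$. Klyachko \cite{Kly} showed that if $\mathcal E$ is equivariant for the $m$-dimensional diagonal torus and $H^p_*(\mathcal E)\ne0$ for some $0<p<m$, then $\rank\mathcal E\ge\binom mp$. This fails for a torus of dimension $m-1$. Indeed, the null-correlation bundle on $\mathbb P^3$ has rank two, has $H^1_*\ne0$, and is equivariant for a two-dimensional torus. Theorem~\ref{thm:one} shows that the bound survives when there is only one nonzero intermediate cohomology module.

\begin{cor}
Let $\mathcal E$ be a vector bundle on $\mathbb P^m$ that is equivariant for an $(m-1)$-dimensional subtorus of the diagonal torus. Suppose that $H^p_*(\mathcal E)\ne0$ for exactly one $p$ with $0<p<m$. Then $\rank\mathcal E\ge\binom mp$.
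\end{cor}

\begin{proof}
The preimage of the subtorus in $\mathbb G_{\mathrm m}^{m+1}$ is a torus of dimension $m$. It gives the finite length module $M=H^p_*(\mathcal E)$ a grading of complexity one over $\Bbbk[x_0,\dots,x_m]$. By Horrocks' correspondence \cite{Hor}, a bundle whose only nonzero intermediate cohomology is $H^p_*=M$ is the direct sum of line bundles and the sheaf associated with the image of $\partial_{p+1}$ in the minimal resolution of $M$. Theorem~\ref{thm:one} with $c=m+1$ gives $\rank\partial_{p+1}\ge\binom mp$.
\end{proof}

\end{document}
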